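\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbf P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Consistent estimation of the mean pattern in deformable models with an arbitrary Gaussian perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

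\begin{abstract}
In a deformable model, each observation is a mean pattern plus an individual Gaussian perturbation, moved by an unobserved transformation. Fr\'echet and Procrustes means are in general inconsistent in such models, and the usual remedies restrict the covariance of the perturbation. We prove that no restriction is needed. For every compact group of deformations, every mean pattern and every unknown covariance, the mean pattern is identifiable up to the group, and a single estimator is consistent as the number $J$ of observations grows. In finite dimension the rate is polynomial, and it is $J^{-1/2}$ outside an algebraic set of parameters. For shifted curves in a Sobolev ball, the minimax risk lies between two powers of $1/\log J$. For an arbitrary group of affine maps, every rational invariant of the mean pattern is identifiable. This covers the mean reflection shape in Goodall's model in all dimensions. The proofs rest on an arithmetic fact: the law of a polynomial $P(X)$ of a Gaussian vector determines $P(\E X)$, because $\E P(X)^p\equiv P(\E X)^p$ modulo every odd prime $p$.
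\end{abstract}

\section{Introduction}

\subsection{A deformable model with an unknown covariance}

Curves, images and landmark configurations collected on a population differ from one another in two ways: by a geometric transformation, and by individual changes of intensity or form. Bigot and Charlier \cite{BC} describe both effects through the model
\begin{equation}\label{eq:sampled}
Y_j^\ell=T_{\theta_j}(f+Z_j)(t_\ell)+\sigma\varepsilon_j^\ell,\qquad j=1,\dots,J,\quad \ell=1,\dots,n.
\end{equation}
Here $f$ is the mean pattern, the $Z_j$ are centered Gaussian processes, the $T_{\theta_j}$ are deformation operators and the $\varepsilon_j^\ell$ are independent standard normal errors. For landmarks, this is the perturbation model of Goodall \cite{Goodall}. The perturbation is added before the deformation, so its covariance moves with the unobserved $\theta_j$.

The basic question is whether $f$ can be recovered, up to a deformation, by observing more individuals. Aligning and averaging the data does not achieve this. When the covariance of $Z$ is unknown and anisotropic, it is not even clear that the law of the data determines $f$. We show that it does, and we construct consistent estimators.

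Let $H$ be a real separable Hilbert space. Let $G$ be a compact metrizable group, acting on $H$ by a strongly continuous family $(T_\theta)_{\theta\in G}$ of linear isometries. We observe
\begin{equation}\label{eq:model}
Y_j=T_{\theta_j}(f+Z_j)+\sigma W_j,\qquad j=1,\dots,J,
\end{equation}
where $f\in H$, $\sigma\ge0$, and the $W_j$ are independent white noises on $H$. In infinite dimension, this means that the products $\langle Y_j,h\rangle$, $h\in H$, are observed.

\begin{hyp}\label{hyp:main}
The $Z_j$ are i.i.d.\ centered Gaussian elements of $H$ with covariance operator $\Gamma$. The sequence $(W_j)$ is independent of the sequence $(\theta_j,Z_j)$.
\end{hyp}

Nothing else is assumed. The parameters $f$, $\Gamma$ and $\sigma$ are unknown. The $\theta_j$ may be deterministic or random, and may depend on the $Z_j$. We write
\[
C=\Gamma+\sigma^2\Id,\qquad d_G(f,h)=\min_{\theta\in G}\|T_\theta f-h\|,
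\]
and $\|C\|$ is the operator norm. The model includes the following cases.
\begin{description}
\item[-] \emph{Shifted curves:} $H=L^2_{per}([0,1])$ and $T_\theta f=f(\cdot-\theta)$. If $f$ and $Z$ are trigonometric polynomials of degree at most $K$, and $t_\ell=\ell/n$ with $n>2K$, then the empirical Fourier coefficients of \eqref{eq:sampled} follow \eqref{eq:model} exactly, with $\dim H=2K+1$ and noise level $\sigma/\sqrt n$. Our results then hold with $n$ fixed.
\item[-] \emph{Rotated images and volumes:} $H=L^2(\Omega)$ for a ball or a sphere $\Omega\subset\R^d$, and $G=SO(d)$.
\item[-] \emph{Landmarks:} $H$ is the space of centered configurations of $n$ points in $\R^d$, and $G$ is $SO(d)$ or $O(d)$, possibly combined with unknown permutations of the labels.
\end{description}

Our main result is that the orbit of $f$ is always identifiable in \eqref{eq:model} (Theorem \ref{th:ident}), and that one estimator satisfies $\E\,d_G(\hat f,f)\to0$ for all $(f,\Gamma,\sigma)$ (Theorem \ref{th:universal}). No genericity, rank or small noise condition is involved. We also obtain rates of convergence, and we treat non-compact groups such as the similarities.

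The method is as follows. If $P$ is an invariant polynomial, the data reveal the law of $P(X)$, where $X$ is Gaussian with mean $f$. Every moment of $P(X)$ mixes $f$ with the unknown covariance. In the moment of odd prime order $p$, however, every term that involves the covariance is a multiple of $p$:
\begin{equation}\label{eq:frob}
\E P(X)^p\equiv P(f)^p \pmod p.
\end{equation}
Although the parameters are real numbers, this congruence makes sense in the ring that they generate. Letting $p$ vary then identifies $P(f)$.

\subsection{Organization of the paper}

Section \ref{sec:proc} defines the estimator and discusses earlier work. Section \ref{sec:lower} gives two lower bounds, and Section \ref{sec:ident} the identifiability theorems. Estimation is studied in Section \ref{sec:shift} for shifted curves and in Section \ref{sec:gen} for all compact groups. Section \ref{sec:noncompact} deals with non-compact groups, and Section \ref{sec:conc} lists open questions. The proofs are in the Appendix.

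\section{The estimating procedure}\label{sec:proc}

\subsection{A dissimilarity measure based on invariant moments}

Let $V\subset H$ be a finite-dimensional invariant subspace. The orthogonal projection $\Pi$ onto $V$ commutes with every $T_\theta$, so that
\begin{equation}\label{eq:reduction}
\Pi Y_j=T_{\theta_j}X_j,\qquad X_j=\Pi(f+Z_j)+\sigma T_{\theta_j}^{-1}\Pi W_j .
\end{equation}
Conditionally on all the $(\theta_j,Z_j)$, the vectors $T_{\theta_j}^{-1}\Pi W_j$ are independent and standard normal. Hence the $X_j$ are i.i.d.\ with law $\cN(\Pi f,\Pi C\Pi)$. A polynomial $P$ on $V$ is \emph{invariant} if $P\circ T_\theta=P$ for all $\theta$. In that case $P(\Pi Y_j)=P(X_j)$.

Given a finite set $\cP$ of invariant polynomials and an integer $N$, put
\[
\Psi(x)=\big(P(x)^k\big)_{P\in\cP,\ 1\le k\le N}.
\]
For a pair $\omega$ made of a mean and a covariance on $V$, let $m(\omega)$ be the expectation of $\Psi$ under the corresponding normal law. It is a polynomial in $\omega$, given by Wick's formula. We measure the dissimilarity between an observation $y$ and a parameter $\omega$ by $|\Psi(\Pi y)-m(\omega)|$, and define
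\begin{equation}\label{eq:est}
\hat\omega=(\hat f,\hat C)\in\operatorname*{argmin}_{\omega\in\cK}\ \frac1J\sum_{j=1}^J|\Psi(\Pi Y_j)-m(\omega)|^2 ,
\end{equation}
where $\cK$ is compact and the minimizer is chosen measurably. This is a non-metrical sample Fr\'echet mean, in which the mean and the covariance are fitted together. No deformation is estimated.

Equivalently, $m(\hat\omega)$ is a point of $m(\cK)$ closest to $J^{-1}\sum_j\Psi(X_j)$. So if the true value $\omega=(\Pi f,\Pi C\Pi)$ is in $\cK$, the triangle inequality gives
\begin{equation}\label{eq:basic}
\E|m(\hat\omega)-m(\omega)|^2\le\frac4J\,\E|\Psi(X_1)|^2 .
\end{equation}
The whole difficulty is to pass from $m(\omega)$ to $f$.

\subsection{Previous work on mean pattern estimation and Gaussian moments}

Lele \cite{Lele} showed that Procrustes estimators are inconsistent in Goodall's model. He estimated the mean form by a method of moments, for covariances with a Kronecker product structure; see also \cite{DC}. Consistency of Procrustes means under isotropy, and its failure in other cases, is studied in \cite{KM,Le,Huckemann}. The bias of Fr\'echet means in general quotient spaces is analyzed in \cite{MHP,DATP}. The approach of \cite{BC} lets $n$ grow and removes the perturbation by smoothing. We return to it in Section \ref{sec:frechet}.

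When $Z=0$, the case of shifted curves is treated in \cite{BG,BoG}. For a general compact group this is the orbit recovery problem \cite{BNR,BBKNPW}, from which we take the use of invariant polynomials. There the noise is known and isotropic, so $P(f)$ has an unbiased estimator and identifiability is immediate. Landa and Shkolnisky \cite{LS} recover the low-rank covariance of a centered signal under cyclic shifts.

Identifiability of polynomial images of Gaussian vectors is proved in \cite{CLLZ} for certain randomly perturbed polynomial maps. In general the law of a Gaussian polynomial does not determine it up to rotation. Assaad \cite{Assaad} gives an example, and shows that joint moments at correlated Gaussian vectors do determine it. Such moments are not observable in \eqref{eq:model}.

Reducing moments of prime order modulo $p$ is a known tool in the study of polynomials whose moments all vanish \cite{EWZ,DEZ,Wilson}. Our Lemma \ref{lem:frob} is a computation of this type, and Lemma \ref{lem:ring} is the standard specialization argument that goes with it. Our use of them was suggested by the principle that reduction modulo $p$ recovers a classical limit \cite{Kontsevich}. To our knowledge, this tool has not been applied before to statistical identifiability.

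\section{Lower bounds in the shifted curves model}\label{sec:lower}

\subsection{Inconsistency of the usual Fr\'echet mean}\label{sec:frechet}

For fully observed curves, the usual Fr\'echet mean is $\bar f=J^{-1}\sum_jY_j(\cdot+\tau_j)$, where the $\tau_j$ minimize the empirical variance of the aligned curves.

\begin{prop}\label{prop:frechet}
Let $\sigma=0$, $f(t)=a\sqrt2\cos2\pi t$ with $a>0$, and
\[
Z_j(t)=\sqrt2\,(\xi_{j1}\cos2\pi t+\xi_{j2}\sin2\pi t),
\]
with independent standard normal $\xi_{ji}$. Let the $\theta_j$ be i.i.d.\ and centered in $[-\rho/2,\rho/2]$. Suppose that the $\tau_j$ are either unconstrained, or restricted to $[-\rho,\rho]$ with zero sum as in \cite{BC}. Then $\liminf_J\|\bar f\|>\|f\|$ almost surely.
\end{prop}

This process is stationary, and the largest eigenvalue of its covariance matrix on $n\ge3$ equispaced points is $n$. The bound on that eigenvalue in \cite[Section 5.1]{BC}, which is independent of $n$, thus lacks a factor $n$. The consistency results of \cite{BC} do not extend to a fixed smooth perturbation such as this one.

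\subsection{A minimax lower bound}

Let $c_k(f)=\int_0^1f(t)e^{-2\pi ikt}dt$. For $s,A>0$, let
\[
H_s(A)=\Big\{f:\ \sum_{k\in\Z}(1+k^2)^s|c_k(f)|^2\le A\Big\}.
\]
For $R>0$, define the minimax risk
\[
\mathcal R_J=\inf_{\hat f}\ \sup\ \E\,d_G(\hat f,f),
\]
where the supremum is over $f\in H_s(A)$, $\|C\|\le R$, and all shifts allowed by Assumption \ref{hyp:main}.

\begin{prop}\label{prop:lower}
There is $c=c(s,A,R)>0$ such that $\mathcal R_J\ge c(\log J)^{-\max(s,1)}$ for all large $J$.
\end{prop}

The proof takes $Z=0$ and uses the moment matching idea of \cite{BNR}. We include the bound as a benchmark for Theorem \ref{th:shift}.

\section{Identifiability}\label{sec:ident}

\subsection{Polynomials of Gaussian vectors}

\begin{theo}\label{th:poly}
Let $\xi$ be a standard normal vector in $\R^\nu$. The polynomials below may have complex coefficients.
\begin{enumerate}
\item[(i)] If $\E Q(\xi)^k=\E Q'(\xi)^k$ for all $k\ge1$, then
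\[
Q(0)=Q'(0)\qquad\text{and}\qquad\sum_i(\partial_iQ(0))^2=\sum_i(\partial_iQ'(0))^2 .
\]
\item[(ii)] If finitely many numbers $w_a$ and polynomials $Q_a$ satisfy $\sum_aw_a\E Q_a(\xi)^k=0$ for all $k\ge0$, then $\sum_aw_a\delta_{Q_a(0)}=0$.
\end{enumerate}
\end{theo}

Here and below, a prime marks a second object and never a derivative. Write $X\sim\cN(f,C)$ as $f+L\xi$ with $LL^\top=C$, and take $Q(\xi)=P(f+L\xi)$. Part (i) says that the law of the single random variable $P(X)$ determines both $P(f)$ and $\langle\nabla P(f),C\nabla P(f)\rangle$.

\subsection{Compact groups of deformations}

Let $N_f\subset H$ be the linear space of all gradients $\nabla P(\Pi f)$, where $P$ is an invariant polynomial on a finite-dimensional invariant subspace. If $\dim H<\infty$ and $f$ is outside a proper algebraic subset, then $N_f$ is the whole normal space to the orbit at $f$ (Lemma \ref{lem:rank}).

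\begin{theo}\label{th:ident}
Suppose that two instances of model \eqref{eq:model}, with parameters $(f,C)$ and $(f',C')$, satisfy Assumption \ref{hyp:main} and give the same law to $Y_1$. Then the following hold.
\begin{enumerate}
\item[(i)] There is $\theta\in G$ with $f'=T_\theta f$.
\item[(ii)] For any such $\theta$, the quadratic forms $C$ and $T_\theta^{-1}C'T_\theta$ agree on $N_f$.
\end{enumerate}
More generally, if the law of $f+Z_j$ is replaced by a finite mixture $\sum_aw_a\cN(f_a,\Gamma_a)$, then the law of $Y_1$ determines the measure $\sum_aw_a\delta_{[f_a]}$, where $[f_a]$ is the orbit of $f_a$.
\end{theo}

Part (ii) identifies the covariance in the directions transverse to the orbit. These are the directions used in a principal component analysis of shape variability. The last statement covers populations made of several classes, each with its own unknown covariance.

The full covariance is not identifiable in general. Let the unit quaternions act on $\R^4$ by multiplication, with independent uniform $\theta_j$. The law of $Y_1$ then depends only on that of $|X_1|$. So $C$ cannot be distinguished from $OCO^\top$ for any orthogonal matrix $O$ fixing $f$, although only the identity of $G$ fixes $f\neq0$.

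Some assumption on the law of $Z$ is also necessary. If all centered perturbations were allowed, and the $\theta_j$ were uniform, the same data would be explained by the mean pattern $\int_GT_\theta f\,d\theta$.

\section{Consistent estimation in the shifted curves model}\label{sec:shift}

A rate over $H_s(A)$ requires a quantitative form of Theorem \ref{th:poly}. For a fixed number of variables, a number of moments polynomial in the degree is enough.

\begin{prop}\label{prop:effective}
For every $\nu$ there is an integer $\gamma$ with the following property. Let $D\ge2$ be an integer and $N=D^\gamma$. Let $P\in\Z[x_1,\dots,x_\nu]$ have degree at most $D$, and let the absolute values of its coefficients sum to at most $2^D$. Let $X,X'$ be Gaussian vectors whose coordinates have means and standard deviations bounded in absolute value by $B\ge2$. Then
\[
\min\big(1,|P(\E X)-P(\E X')|\big)^N\le B^N\max_{k\le N}\big|\E P(X)^k-\E P(X')^k\big| .
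\]
\end{prop}

For shifts, invariants in four real variables suffice. Let $V$ be the space of trigonometric polynomials of degree at most $K$. Let $\cP$ consist of $c_0$, of $|c_k|^2$ for $1\le k\le K$, and of the real and imaginary parts of
\begin{equation}\label{eq:pairs}
c_k^{\,\ell/\gcd(k,\ell)}\ \overline{c_\ell}^{\,k/\gcd(k,\ell)},\qquad 1\le k<\ell\le K .
\end{equation}
Take $N=(2K)^\gamma$, with the value of $\gamma$ for $\nu=4$. Let $\cK$ be the set of pairs with mean in $V\cap H_s(A)$ and covariance of norm at most $R$.

\begin{theo}\label{th:shift}
There is an absolute constant $\kappa>0$ with the following property. For all $s,A,R>0$, the estimator \eqref{eq:est} with $K=\lfloor(\log J)^\kappa\rfloor$ satisfies, under Assumption \ref{hyp:main} and for all large $J$,
\[
\sup_{f\in H_s(A),\ \|C\|\le R}\E\,d_G(\hat f,f)\le c(s,A,R)\,(\log J)^{-\kappa s}.
\]
\end{theo}

By Proposition \ref{prop:lower}, the risk is already logarithmic when $Z=0$. An unknown non-stationary perturbation of infinite rank can therefore affect at most the power of the logarithm. The powers in our two bounds do not match.

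\section{Consistency in the general case}\label{sec:gen}

\subsection{Finite-dimensional models}

Let $\dim H<\infty$ and $V=H$. Let $\cP$ be a finite set of generators of the algebra of invariant polynomials, which exists by Hilbert's theorem. Put $\cK_R=\{(f,C):\|f\|\le R,\ 0\le C\le R\,\Id\}$.

\begin{theo}\label{th:finite}
There are an integer $N$ and a nonzero polynomial $\Delta(f,C)$, depending only on $\cP$, such that for each $R>0$ the estimator \eqref{eq:est} on $\cK_R$ has the following properties under Assumption \ref{hyp:main}.
\begin{enumerate}
\item[(i)] There are $\alpha,c>0$ such that $\E\,d_G(\hat f,f)\le cJ^{-\alpha}$ for all $(f,C)\in\cK_R$ and all $J\ge1$.
\item[(ii)] If $(f,C)\in\cK_R$ and $\Delta(f,C)\ne0$, then $\E\,d_G^2(\hat f,f)\le c(f,C,R)/J$ for all $J\ge1$.
\end{enumerate}
The constants do not depend on the deformations $\theta_j$.
\end{theo}

For almost every parameter, the rate is thus the same as if the deformations were observed.

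\subsection{Infinite-dimensional models}

\begin{theo}\label{th:universal}
There is an estimator $\hat f$, whose definition depends only on the action of $G$ on $H$, such that under Assumption \ref{hyp:main}
\[
\lim_{J\to\infty}\E\,d_G(\hat f,f)=0\qquad\text{for every }(f,\Gamma,\sigma).
\]
The convergence is uniform over the deformations, over $f$ in a compact subset of $H$, and over $C$ in a bounded set of operators.
\end{theo}

\section{Non-compact groups of deformations}\label{sec:noncompact}

\subsection{Rational invariants}

A group that contains scalings may have no invariant polynomial other than the constants. We then use ratios. Let $G$ now be any group of invertible affine maps of $\R^\nu$, and consider
\begin{equation}\label{eq:affine}
Y_j=g_j(f+Z_j)+\eta_j,\qquad j=1,\dots,J.
\end{equation}

\begin{hyp}\label{hyp:affine}
The sequences $(g_j)$, $(Z_j)$ and $(\eta_j)$ are independent of each other. The $g_j$ lie in a compact subset $\Theta$ of $G$. The $Z_j$ are i.i.d.\ $\cN(0,\Gamma)$ with $\Gamma$ unknown. The $\eta_j$ are i.i.d.\ $\cN(0,\Sigma)$ with $\Sigma$ known, possibly zero.
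\end{hyp}

A compact set of deformations is also assumed in \cite{BC}. Neither $\Theta$ nor the law of the $g_j$ needs to be known, and the $g_j$ may be deterministic. A rational function is said to be \emph{defined at $f$} if its denominator, in lowest terms, does not vanish at $f$.

\begin{theo}\label{th:affine}
Consider model \eqref{eq:affine} under Assumption \ref{hyp:affine}.
\begin{enumerate}
\item[(i)] Suppose that two instances, with mean patterns $f$ and $f'$, give the same law to $Y_1$. Then $\varrho(f)=\varrho(f')$ for every $G$-invariant rational function $\varrho$ defined at $f$ and $f'$.
\item[(ii)] Let $\varrho=(\varrho_1,\dots,\varrho_r)$ be invariant rational functions. Let $\cK$ be a compact semialgebraic set of pairs $(f,\Gamma)$ such that $\varrho$ is defined at $f$. Then there are an estimator $\hat f$ and $\alpha>0$ such that $\E|\varrho(\hat f)-\varrho(f)|=O(J^{-\alpha})$ uniformly on $\cK$. At each point of $\cK$ outside the zero set of a fixed nonzero polynomial, $\E|\varrho(\hat f)-\varrho(f)|^2=O(1/J)$.
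\end{enumerate}
\end{theo}

\subsection{Application to landmarks and images}

Goodall's model for $n$ landmarks in $\R^d$ is
\[
Y_j=\beta_j(f+Z_j)O_j+\mathbf 1_nb_j^\top\in\R^{n\times d},
\]
with scales $\beta_j>0$, rotations $O_j$ and translations $b_j$.

\begin{cor}\label{cor:landmarks}
In Goodall's model, let Assumption \ref{hyp:affine} hold, with an arbitrary $nd\times nd$ covariance $\Gamma$. Among configurations whose landmarks do not all coincide, $f$ is identifiable up to translation, scaling, rotation and reflection, in every dimension $d$. If $d$ is even, it is identifiable up to translation, scaling and rotation. In both cases Theorem \ref{th:affine}(ii) applies to a complete finite set of invariants.
\end{cor}

Consider next the rigid deformations of planar images from \cite{BC}, namely $T_\theta f(t)=f(e^aOt-b)$ with $O\in SO(2)$. Let $f$ and the Gaussian process $Z$ be square integrable and supported in a fixed disc. Let the $\theta_j$ lie in a compact set, and let $(\theta_j)$, $(Z_j)$ and $(W_j)$ be independent. We observe $T_{\theta_j}(f+Z_j)+\sigma W_j$, with $\sigma$ known, on a bounded window containing all the deformed discs.

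\begin{cor}\label{cor:images}
Among mean patterns with $\int f>0$, the image $f$ is identifiable up to a transformation $T_\theta$, whatever the covariance of $Z$ and the law of the deformations.
\end{cor}

\section{Conclusion and perspectives}\label{sec:conc}

The failure of Fr\'echet and Procrustes means under anisotropic Gaussian perturbations is a defect of these estimators. The mean pattern itself is determined by the law of the data, and increasing the number of individuals is enough to recover it.

Several questions remain open. We have not found the best exponents in Theorems \ref{th:shift} and \ref{th:finite}(i). Our bounds on the number of moments are far too large for numerical use, and the method relies on exact normality. For non-compact groups, we have not treated unbounded scale factors, nor the orientation of a mean shape in odd dimension when scalings are present. Infinite-dimensional groups of diffeomorphisms are not covered.

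\appendix

\section{Proof of the results in Section \ref{sec:lower}}

\subsection{Proof of Proposition \ref{prop:frechet}}

The empirical variance of the aligned curves is $J^{-1}\sum_j\|Y_j\|^2-\|\bar f\|^2$. The $\tau_j$ therefore maximize the norm of the aligned average, which equals
\[
\Big|\frac1J\sum_j(a+\xi_{j1}+i\xi_{j2})\,e^{2\pi i(\theta_j-\tau_j)}\Big| .
\]
Fix $0<\delta<\rho/4$ so small that $a_\delta=a\cos2\pi\delta+\sqrt{2/\pi}\,\sin2\pi\delta>a$. Consider the shifts $\theta_j+\delta\operatorname{sign}(\xi_{j2})$, minus their empirical mean. That mean tends to zero, so these shifts are admissible for large $J$. For them, the displayed quantity tends to $a_\delta$ by the law of large numbers. Since $\|f\|=a$, the result follows. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

Take $Z=0$, $\sigma^2=R$ and i.i.d.\ uniform shifts. Let $K=\lceil\log J\rceil\ge2$ and $s'=\max(s,1)$, and put
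\[
f_\pm(t)=a\big(\cos2\pi t\pm K^{-s'}\cos2\pi Kt\big),
\]
where $a=a(s,A)>0$ is small enough that $f_\pm\in H_s(A)$. For $|\theta|\le1/2$,
\[
\|T_\theta f_+-f_-\|^2=\tfrac{a^2}2\big(|e^{2\pi i\theta}-1|^2+K^{-2s'}|e^{2\pi iK\theta}+1|^2\big).
\]
Using the second term if $|\theta|\le1/(4K)$, and the first otherwise, we get $d_G(f_+,f_-)\ge cK^{-s'}$.

Let $M_k^\pm=\E(T_\theta f_\pm)^{\otimes k}$. Its nonzero Fourier entries are products of $k$ coefficients whose frequencies lie in $\{\pm1,\pm K\}$ and sum to zero. The sign matters only if an odd number of these frequencies equal $\pm K$. This requires at least $K$ further factors. Hence $M_k^+=M_k^-$ for $k\le K$.

Let $L_\pm$ be the density of $Y_1$ with respect to the law of $\sigma W_1$. Expanding the exponential, the squared $L^2$ distance between $L_+$ and $L_-$ under that law is
\[
\sum_{k\ge0}\frac{\|M_k^+-M_k^-\|^2}{\sigma^{2k}k!}\le4\sum_{k>K}\frac{(A/R)^k}{k!}=o(J^{-2}).
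\]
The total variation distance between the two samples of size $J$ thus tends to zero. Le Cam's two-point bound concludes the proof. \qed

\section{Proof of the results in Section \ref{sec:ident}}

\subsection{Proof of Theorem \ref{th:poly}}

The moments $\E\xi^\alpha$ are integers. So for any commutative ring $\cA$ and any $Q\in\cA[x_1,\dots,x_\nu]$, linearity defines $\E Q(\xi)\in\cA$. The next lemma is the precise form of \eqref{eq:frob}.

\begin{lem}\label{lem:frob}
For every odd prime $p$, we have $\E Q(\xi)^p-Q(0)^p\in p\cA$. If $Q(0)=0$ and $v=\sum_i(\partial_iQ(0))^2$, then $\E Q(\xi)^{2p}-(2p-1)!!\,v^p\in p^2\cA$.
\end{lem}

\begin{proof}
The moment $\E\xi_i^k$ is $0$ for odd $k$ and $1\cdot3\cdots(k-1)$ for even $k$. Therefore
\begin{equation}\label{eq:div}
p\text{ divides }\E\xi^\alpha\text{ whenever some }\alpha_i\ge p .
\end{equation}
Write $Q=\sum_\alpha a_\alpha x^\alpha$. By the multinomial theorem, $Q^p=U+pU_1$ with $U=\sum_\alpha a_\alpha^px^{p\alpha}$ and $U_1\in\cA[x]$. By \eqref{eq:div}, only $\alpha=0$ contributes to $\E U(\xi)$ modulo $p$. This proves the first claim.

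Now let $a_0=0$. Modulo $p^2$ we have $Q^{2p}\equiv U^2+2pUU_1$. Every monomial of $UU_1$ has an exponent at least $p$, so $\E(UU_1)(\xi)\in p\cA$. It remains to consider
\[
\E U(\xi)^2=\sum_{\alpha,\beta\neq0}a_\alpha^pa_\beta^p\,\E\xi^{p(\alpha+\beta)}.
\]
A term vanishes unless all entries of $\alpha+\beta$ are even. If two entries are nonzero, then $p^2$ divides the moment. The same holds if one entry is at least $4$, since $(4p-1)!!$ contains the factors $p$ and $3p$. In the remaining terms, $\alpha=\beta$ is a coordinate vector. Their sum is $(2p-1)!!\sum_i(\partial_iQ(0))^{2p}$. Finally, $p$ divides $(2p-1)!!$, and $\sum_i(\partial_iQ(0))^{2p}\equiv v^p$ modulo $p$.
\end{proof}

\begin{lem}\label{lem:ring}
Let $\cA\subset\C$ be a finitely generated ring and $u\in\cA$. If $u^p\in p\cA$ for every odd prime $p$, then $u=0$.
\end{lem}

\begin{proof}
Otherwise the finitely generated ring $\cB=\cA[1/u]$ contains $1/p$ for all odd $p$. By the Nullstellensatz, the quotient of $\cB\otimes\Q$ by a maximal ideal is a number field. The images of the generators of $\cB$ in this field are integral at all but finitely many primes. The whole image of $\cB$ is integral at those same primes. It cannot then contain $1/p$ for all odd $p$.
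\end{proof}

We first prove (ii). Let $\cA$ be generated by the $w_a$ and the coefficients of the $Q_a$. Let $y$ be one of the values $Q_a(0)$, and let $w$ be the sum of the $w_a$ with $Q_a(0)=y$. Put $q(t)=\prod(t-y')$, where $y'$ runs over the other values. The hypothesis gives $\sum_aw_a\E q(Q_a(\xi))^p=0$. Lemma \ref{lem:frob}, applied to each $q\circ Q_a$, yields $w\,q(y)^p\in p\cA$. Hence $(w\,q(y))^p\in p\cA$ for all odd $p$. By Lemma \ref{lem:ring}, $w\,q(y)=0$, and so $w=0$.

In (i), the equality $Q(0)=Q'(0)$ is the case of weights $1$ and $-1$. Subtracting this common value preserves the hypothesis, so assume that it is zero. Lemma \ref{lem:frob} gives $(2p-1)!!\,(v^p-v'^p)\in p^2\cA$. The integer $(2p-1)!!$ is $p$ times an integer prime to $p$, and $\cA$ has no torsion. Hence $(v-v')^p\in p\cA$, and Lemma \ref{lem:ring} gives $v=v'$. \qed

\subsection{Proof of Theorem \ref{th:ident}}

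We use two classical facts. First, by the Peter--Weyl theorem, there are finite-dimensional invariant subspaces $V_1\subset V_2\subset\cdots$ with dense union. Let $\Pi_q$ be the projection onto $V_q$. Second, the invariant polynomials on $V_q$ separate orbits. Indeed, by the Stone--Weierstrass theorem some polynomial is close to $0$ on one orbit and close to $1$ on the other, and it can be averaged over $G$.

Let $P$ be an invariant polynomial on any finite-dimensional invariant subspace. By \eqref{eq:reduction}, $P(X_1)$ has the same law in the two instances. Theorem \ref{th:poly}(i) gives
\begin{equation}\label{eq:two}
P(\Pi f)=P(\Pi f'),\qquad
\langle\nabla P(\Pi f),C\nabla P(\Pi f)\rangle=\langle\nabla P(\Pi f'),C'\nabla P(\Pi f')\rangle .
\end{equation}
By the first equality, $\Pi_qf$ and $\Pi_qf'$ lie in the same orbit for every $q$. Thus
\[
d_G(f,f')\le\|f-\Pi_qf\|+\|f'-\Pi_qf'\|\longrightarrow0,
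\]
which proves (i). If $f'=T_\theta f$, invariance gives $\nabla P(\Pi f')=T_\theta\nabla P(\Pi f)$. Part (ii) is then the second equality in \eqref{eq:two}.

Given two finite mixtures, choose $q$ so large that the distinct orbits among all their means have distinct projections on $V_q$. A suitable linear combination $P$ of separating invariants takes distinct values on these finitely many projected orbits. Theorem \ref{th:poly}(ii) shows that $\sum_aw_a\delta_{P(\Pi_qf_a)}$ is the same for both mixtures. This is the last claim. \qed

\section{Proof of the results in Section \ref{sec:shift}}

\subsection{Proof of Proposition \ref{prop:effective}}

The \emph{size} of a polynomial with integer coefficients is the maximum of its degree and of the logarithm of the sum of the absolute values of its coefficients. In this proof, $c$ denotes positive integers that depend only on $\nu$ and may change from line to line.

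Let $m_k(f,L)=\E P(f+L\xi)^k\in\Z[f,L]$, where $L$ is a $\nu\times\nu$ matrix. Its degree is at most $kD$, and the absolute values of its coefficients sum to at most $(2\nu+2)^{kD}(kD)!$. Put $u=P(f)-P(f')$. In the $M=2(\nu+\nu^2)+1$ variables $(f,L,f',L',z)$, define
\[
F_0=1-zu,\qquad F_k=m_k(f,L)-m_k(f',L')\quad(k\ge1).
\]
The polynomials $F_0,\dots,F_k$ have size at most $(kD)^c$. By Lemma \ref{lem:frob},
\begin{equation}\label{eq:Fp}
F_p\equiv u^p\pmod p\qquad\text{for every odd prime }p .
\end{equation}
Let $\cV_k\subset\C^M$ be the zero set of $F_0,\dots,F_k$, for $k\ge1$. Steps 1 to 3 prove the following claim.
\begin{quote}
For each irreducible component $\cW$ of $\cV_k$, there is an odd prime $p\le(kD)^c$ such that $F_p$ does not vanish identically on $\cW$.
\end{quote}

\paragraph{Step 1: a square system.}
Let $r=\dim\cW$ and $q=M-r\ge1$. The components of $\cV_k$ are defined over $\overline\Q$. Choose $w\in\cW$ generic over $\overline\Q$, so that it lies on no other component. Reorder the variables so that $w_1,\dots,w_r$ are algebraically independent. Then $\tilde w=(w_{r+1},\dots,w_M)$ is an isolated common zero of the polynomials $F_j(w_1,\dots,w_r,x)$, $0\le j\le k$, where $x\in\C^q$. Otherwise $\cW$ would contain a point of transcendence degree larger than $r$.

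Choose $\tau_1,\dots,\tau_q\in\C$ algebraically independent over $\Q(w)$. Put $y=(w_1,\dots,w_r,\tau_1,\dots,\tau_q)$ and
\[
G_i(y,x)=\sum_{j=0}^k\tau_i^jF_j(w_1,\dots,w_r,x),\qquad i=1,\dots,q .
\]
We show by induction on $i$ that each component of $\{x:G_1=\dots=G_i=0\}$ through $\tilde w$ has dimension $q-i$. This is clear for $i=0$. A component at stage $i-1$ has positive dimension, so some $F_j$ does not vanish identically on it. It is defined over the algebraic closure of $\Q(w_1,\dots,w_r,\tau_1,\dots,\tau_{i-1})$, so it has a point over this field where $F_j\ne0$. Since $\tau_i$ is transcendental over this field, $G_i\ne0$ at that point. The dimension therefore drops by one.

Thus $\tilde w$ is an isolated zero of the holomorphic map $\mathbf G=(G_1,\dots,G_q)(y,\cdot)$ from $\C^q$ to $\C^q$. In particular, the image of each neighborhood of $\tilde w$ is a neighborhood of $0$.

\paragraph{Step 2: equations of small size for the coordinates of $\tilde w$.}
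The entries of $y$ are algebraically independent, so they can be treated as variables. Fix $\ell\le q$ and put $n_0=M+q$. The $n_0+1$ integer polynomials
\[
y_1,\dots,y_M,\ G_1,\dots,G_q,\ x_\ell
\]
depend on $n_0$ variables and have size at most $S=(kD)^c$. Let $E=(n_0+1)S^{n_0}$. The number of monomials of degree at most $E$ in these polynomials is
\[
\binom{E+n_0+1}{n_0+1}>S^{n_0}\binom{E+n_0}{n_0}\ge\binom{ES+n_0}{n_0}.
\]
The right side is the dimension of the space of polynomials of degree at most $ES$ in $(y,x)$. So these monomials are linearly dependent. The corresponding linear system has at most $S^c$ equations and unknowns, with integer entries bounded by $\exp(ES)$. Cramer's rule gives a nonzero integer polynomial $\Phi(y,g,t)=\sum_\beta g^\beta\Phi_\beta(y,t)$, of size at most $S^c$, such that $\Phi(y,\mathbf G(x),x_\ell)=0$ identically.

Let $e$ be the least $|\beta|$ with $\Phi_\beta\neq0$, and let $v\in\C^q$. By Step 1, there are points $x(\lambda)$ with $\mathbf G(x(\lambda))=\lambda v$ and $x(\lambda)\to\tilde w$ as $\lambda\to0$. Substitute them in the identity, divide by $\lambda^e$ and let $\lambda\to0$. This gives
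\[
\sum_{|\beta|=e}v^\beta\Phi_\beta(y,\tilde w_\ell)=0\qquad\text{for all }v .
\]
Hence $\tilde w_\ell$ is a root of a nonzero polynomial $\Phi_\beta(y,\cdot)$. Its leading coefficient $b_\ell\in\Z[y]$ has size at most $S^c$.

\paragraph{Step 3: choice of the prime.}
Let $b=b_1\cdots b_q$. A nonzero coefficient of $b$ is at most $\exp(S^c)$ in absolute value, so it has at most $S^c$ prime factors. By Chebyshev's bound, there is an odd prime $p\le S^c$ that does not divide it. Then $b$ is nonzero modulo $p$, so $p$ is not invertible in $\cB=\Z[y,1/b]$. By Step 2, the ring $\cA=\cB[\tilde w]$ is integral over $\cB$. So $p$ is not invertible in $\cA$ either.

If $F_p(w)=0$, then \eqref{eq:Fp} gives $u(w)^p\in p\cA$. But $u(w)$ is invertible in $\cA$, because $F_0(w)=0$. This would make $p$ invertible. So $F_p(w)\ne0$, and the claim is proved.

\paragraph{Step 4: conclusion.}
By the claim, if $\cV_k$ is not empty, then $\dim\cV_{k'}<\dim\cV_k$ for $k'=(kD)^c$. Start from $k=1$ and repeat this at most $M$ times. We find $k_0\le D^c$ with $\cV_{k_0}=\emptyset$.

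We now use the arithmetic Nullstellensatz \cite[Theorem 1]{KPS}. It states the following for integer polynomials $F_0,\dots,F_{k_0}$ in $M$ variables, of degree at most $\delta$, with coefficients bounded by $\exp(h)$ and with no common complex zero. There are a nonzero integer $a$ and integer polynomials $A_k$ such that $a=\sum_kA_kF_k$. The $A_k$ have degree at most $4M\delta^M$, and the logarithms of the absolute values of their coefficients are at most
\[
4M(M+1)\delta^M\big(h+\log(k_0+1)+(M+7)\log(M+1)\,\delta\big).
\]
In our case the $A_k$ therefore have size at most $S_1=D^c$.

Write $X=f+L\xi$ and $X'=f'+L'\xi$ in law. All entries of $f,L,f',L'$ are bounded by $B$. If $u=0$ there is nothing to prove. Otherwise, evaluate the identity at $z=1/u$, where $F_0=0$:
\[
1\le|a|\le k_0\exp(S_1)\big(B\max(1,1/|u|)\big)^{S_1}\max_{1\le k\le k_0}|F_k| .
\]
Since $B\ge2$, the proposition follows for $\gamma$ large enough. \qed

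\subsection{Proof of Theorem \ref{th:shift}}

Throughout the proof, $J$ and $K$ exceed thresholds that depend only on $(s,A,R)$.

\paragraph{Estimation of the invariants.}
Each $P\in\cP$ is an integer polynomial in at most four of the real and imaginary parts of the $c_k$. It satisfies the hypotheses of Proposition \ref{prop:effective} with $D=2K$ and $B=\max(2,\sqrt A,\sqrt R)$. The bound on the size of $m_{2k}$ gives an absolute constant $c_1$ such that
\[
N\le K^{c_1},\qquad B^N\le\exp(K^{c_1}),\qquad 4\,\E|\Psi(X_1)|^2\le\exp(2K^{c_1}).
\]
By \eqref{eq:basic} and Markov's inequality, $|m(\hat\omega)-m(\omega)|\le\exp(K^{c_1})J^{-1/4}$ with probability at least $1-J^{-1/2}$. Take $\kappa=1/(c_1+3)$, so that $\log J\ge K^{c_1+3}$. On this event, Proposition \ref{prop:effective} gives
\[
\min\big(1,|P(\hat f)-P(\Pi f)|\big)^N\le\exp\big(2K^{c_1}-K^{c_1+3}/4\big)\le\exp(-K^{c_1+2}).
\]
Therefore
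\begin{equation}\label{eq:eta}
|P(\hat f)-P(\Pi f)|\le\eta:=\exp(-K^2)\qquad\text{for all }P\in\cP .
\end{equation}

\paragraph{From the invariants to the orbit.}
Let $a_k=c_k(f)$ and $b_k=c_k(\hat f)$. By \eqref{eq:eta}, $|a_0-b_0|\le\eta$ and $\big||a_k|-|b_k|\big|\le\sqrt\eta$ for $k\le K$. Let
\[
I=\{1\le k\le K:\ |a_k|\ge K^{-s-1}\}.
\]
For $k\in I$ we have $b_k\neq0$, and we choose $\varphi_k\in\R$ with $b_k/|b_k|=e^{-2\pi ik\varphi_k}a_k/|a_k|$. Square brackets will denote least common multiples.

For $k<\ell$ in $I$, the monomial \eqref{eq:pairs} has modulus at least $K^{-2K(s+1)}$ at $f$. The ratio of its values at $\hat f$ and at $f$ is thus within $2\eta K^{2K(s+1)}$ of $1$. The argument of this ratio is $-2\pi[k,\ell](\varphi_k-\varphi_\ell)$. It follows that
\begin{equation}\label{eq:phases}
\operatorname{dist}\big(\varphi_k-\varphi_\ell,\ [k,\ell]^{-1}\Z\big)\le\delta:=e^{-K}.
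\end{equation}

Suppose that $I$ is not empty, and fix $k_*\in I$. For $k\in I$, choose $\psi_k\in\varphi_{k_*}+[k,k_*]^{-1}\Z$ within $\delta$ of $\varphi_k$. Then $\psi_k-\psi_\ell$ lies in the lattice $[k,\ell,k_*]^{-1}\Z$, whose spacing is at least $K^{-3}>3\delta$. By \eqref{eq:phases}, it is within $3\delta$ of the sublattice $[k,\ell]^{-1}\Z$. So it belongs to this sublattice.

Let $\Lambda$ be the least common multiple of $I$. The integers $n_k=\Lambda(\psi_k-\varphi_{k_*})$ satisfy $n_k\equiv n_\ell$ modulo $\Lambda/[k,\ell]=\gcd(\Lambda/k,\Lambda/\ell)$. By the Chinese remainder theorem for arbitrary moduli, there is an integer $n_*$ congruent to $n_k$ modulo $\Lambda/k$ for all $k\in I$. The shift $\varphi=\varphi_{k_*}+n_*/\Lambda$ satisfies $k(\varphi-\psi_k)\in\Z$. Hence
\[
|b_k-e^{-2\pi ik\varphi}a_k|\le\sqrt\eta+2\pi K\delta\sqrt A\qquad(k\in I).
\]
If $I$ is empty, take $\varphi=0$. For $1\le k\le K$ outside $I$, the left side is at most $2K^{-s-1}+\sqrt\eta$.

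Summing the squares, and using $\|f-\Pi f\|\le\sqrt AK^{-s}$, we obtain $d_G(\hat f,f)\le cK^{-s}$. On the complementary event, which has probability at most $J^{-1/2}$, we have $d_G(\hat f,f)\le2\sqrt A$. \qed

\section{Proof of the results in Section \ref{sec:gen}}

We use \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}. If $\phi$ and $\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\phi$ vanishes wherever $\psi$ does, then $|\phi|^e\le c|\psi|$ for some integer $e\ge1$ and some constant $c$.

\subsection{Proof of Theorem \ref{th:finite}}

Let $\bP=(P_1,\dots,P_r)$ list the generators. The fibers of $\bP$ are the orbits. Apply Lemma \ref{lem:finite} with $U_i=P_i$ and $S_i=1$, so that $\mu=m$. It provides $N$, and shows that $m(\omega)=m(\omega')$ implies $d_G(f,f')=0$. The function
\[
d_G(f,f')=\min\{\|x-f'\|:\ \bP(x)=\bP(f)\}
\]
is continuous and semialgebraic. Hence $d_G(f,f')^e\le c|m(\omega)-m(\omega')|$ on $\cK_R\times\cK_R$. The quantity $\E|\Psi(X_1)|^2$ is bounded on $\cK_R$. So \eqref{eq:basic} and Jensen's inequality give (i) with $\alpha=1/(2e)$.

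Let $\Delta$ be the product of the polynomials $\Delta_1$ and $\Delta_2$ of Lemmas \ref{lem:finite} and \ref{lem:rank}. If $\Delta(\omega)\neq0$, these lemmas give $d_G(\hat f,f)\le c(\omega,R)\,|m(\hat\omega)-m(\omega)|$. Then (ii) follows from \eqref{eq:basic}. \qed

\subsection{Proof of Theorem \ref{th:universal}}

Let $V_q$ and $\Pi_q$ be as in the proof of Theorem \ref{th:ident}. Let $\hat f_q$ be the estimator of Theorem \ref{th:finite} on $V_q$, with $R=q$. If $\|f\|\le q$ and $\|C\|\le q$, then
\[
\E\,d_G(\hat f_q,\Pi_qf)\le c^{(q)}J^{-\alpha_q},
\]
where $c^{(q)}$ and $\alpha_q>0$ depend only on $q$ and on the action. Let $q(J)$ be the largest $q\le J$ for which the right side is at most $1/q$, and let $q(J)=1$ if there is none. Then $q(J)\to\infty$. For large $J$, the estimator $\hat f=\hat f_{q(J)}$ satisfies
\[
\E\,d_G(\hat f,f)\le1/q(J)+\|f-\Pi_{q(J)}f\| .
\]
This tends to zero, uniformly for $f$ in a compact set and $\|C\|$ bounded. \qed

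\section{Proof of the results in Section \ref{sec:noncompact}}

\subsection{Proof of Theorem \ref{th:affine}}

Let $\varrho=P/Q$ be a real invariant rational function in lowest terms. For $g\in G$, the identity $(P\circ g)Q=P(Q\circ g)$ shows that $Q$ divides $Q\circ g$. They have the same degree, so $Q\circ g=\chi(g)Q$ and $P\circ g=\chi(g)P$ for some number $\chi(g)\neq0$. The function $\chi$ is continuous, so $\chi^2$ lies between two positive constants on $\Theta$. Put $U=PQ$ and $S=Q^2$. Then $\varrho=U/S$, and $g$ multiplies both $U$ and $S$ by $\chi(g)^2$.

For a polynomial $F$, let $\widetilde F=\exp(-\frac12\sum_{a,b}\Sigma_{ab}\partial_a\partial_b)F$. This is a polynomial, and $\E\widetilde F(x+\eta_1)=F(x)$. With $X\sim\cN(f,\Gamma)$, independence gives
\begin{equation}\label{eq:weights}
\E\big[\widetilde{U^k}(Y_j)\,\big|\,g_j\big]=\chi(g_j)^{2k}\,\E U(X)^k,\qquad
\E\big[\widetilde{S^k}(Y_j)\,\big|\,g_j\big]=\chi(g_j)^{2k}\,\E S(X)^k .
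\end{equation}
If $S(f)>0$, then $\E S(X)^k>0$, because $f$ is in the support of $X$. The law of $Y_1$ therefore determines every ratio $\E U(X)^k/\E S(X)^k$. Part (i) follows from Lemma \ref{lem:finite}(a).

For (ii), apply Lemma \ref{lem:finite} to the pairs $(U_i,S_i)$ attached to the $\varrho_i$. Let $\hat\mu_{ik}$ be the ratio of the empirical means of $\widetilde{U_i^k}(Y_j)$ and $\widetilde{S_i^k}(Y_j)$. Truncate it to a bounded interval containing $\mu_{ik}(\cK)$, and set it to zero if the denominator vanishes.

Conditionally on $(g_j)$, both empirical means have variance $O(1/J)$. By \eqref{eq:weights}, the ratio of their conditional expectations is $\mu_{ik}(\omega)$, and the conditional expectation of the denominator is bounded away from zero. By Chebyshev's inequality, the denominator falls below half of that expectation with probability $O(1/J)$. Hence $\E|\hat\mu-\mu(\omega)|^2=O(1/J)$, uniformly on $\cK$.

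Let $\hat\omega=(\hat f,\hat\Gamma)$ minimize $|\hat\mu-\mu(\cdot)|$ on $\cK$. Then $\E|\mu(\hat\omega)-\mu(\omega)|^2=O(1/J)$. The uniform bound follows from Lemma \ref{lem:finite}(a) and \L ojasiewicz's inequality. The pointwise bound follows from Lemma \ref{lem:finite}(b). \qed

\subsection{Proof of Corollary \ref{cor:landmarks}}

Let $x_0$ be the configuration $x$ after centering. The entries of $x_0x_0^\top/\operatorname{tr}(x_0x_0^\top)$ are invariant rational functions, defined when $x_0\ne0$. They determine $x_0$ up to scaling and the action of $O(d)$.

If $d$ is even, the $d\times d$ minors of $x_0$ divided by $(\operatorname{tr}x_0x_0^\top)^{d/2}$ are also invariant and rational. They determine the orientation when $x_0$ has rank $d$. When the rank is smaller, the orbits under $O(d)$ and $SO(d)$ coincide. It remains to apply Theorem \ref{th:affine}. \qed

\subsection{Proof of Corollary \ref{cor:images}}

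We use the moment invariants introduced by Hu \cite{Hu}. The similarities act linearly on the vector of moments of order at most $K$ of a compactly supported image. The moments of the observed images therefore follow model \eqref{eq:affine}.

Identify $\R^2$ with $\C$. For an image $x$ with mass $M=\int x>0$ and centroid $t_x=M^{-1}\int t\,x(t)\,dt$, put
\[
I_{ab}(x)=M^{-1-(a+b)/2}\int(t-t_x)^a\,\overline{(t-t_x)}^{\,b}\,x(t)\,dt .
\]
Consider a product $\prod_iI_{a_ib_i}$ with $\sum_i(a_i-b_i)=0$. It is invariant under similarities. Since $\sum_i(a_i+b_i)$ is even, it is a rational function of the moments, and its denominator is a power of $M$. By Theorem \ref{th:affine}(i), applied to its real and imaginary parts, it takes the same value at any two mean patterns $f,f'$ that give the same law to the data.

Apply similarities so that $f$ and $f'$ have mass $1$ and centroid $0$. Then the $I_{ab}$ are their complex moments. Every rotation invariant polynomial in these moments is a linear combination of the products above. Since such polynomials separate orbits, for each $K$ some rotation maps the moments of $f$ of order at most $K$ to those of $f'$. These rotations form a decreasing sequence of nonempty compact sets, so one rotation works for all $K$. A compactly supported integrable function is determined by its moments, and the result follows. \qed

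\section{Technical lemmas}

\begin{lem}\label{lem:finite}
For $1\le i\le r$, let $U_i$ and $S_i$ be real polynomials on $\R^\nu$, with $S_i$ nonzero and nonnegative. Put $\varrho=(U_i/S_i)_i$. For $\omega=(f,C)$ and $X\sim\cN(f,C)$, put
\[
\mu_{ik}(\omega)=\E U_i(X)^k/\E S_i(X)^k .
\]
There are an integer $N$ and a nonzero polynomial $\Delta_1(\omega)$ such that $\mu=(\mu_{ik})_{i\le r,\,k\le N}$ has the following properties on every compact set $\cK$ of parameters on which all $S_i(f)>0$.
\begin{enumerate}
\item[(a)] If $\mu(\omega)=\mu(\omega')$, then $\varrho(f)=\varrho(f')$.
\item[(b)] If $\Delta_1(\omega)\ne0$, then $|\varrho(f')-\varrho(f)|\le c(\omega,\cK)\,|\mu(\omega')-\mu(\omega)|$ for all $\omega'\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Gaussian moments are polynomials in $\omega$, so they extend to complex $f$ and complex symmetric $C$. Such a matrix can be written $LL^\top$, and the extension is obtained by setting $X=f+L\xi$. By Hilbert's basis theorem, the ideal generated by the polynomials
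\[
\E U_i(X)^k\,\E S_i(X')^k-\E U_i(X')^k\,\E S_i(X)^k,\qquad i\le r,\ k\ge1,
\]
in $(\omega,\omega')$ is generated by those with $k\le N$, for some $N$. Let $\mathcal O$ be the nonempty Zariski open set of complex parameters at which no denominator of $\mu$ or $\varrho$ vanishes. It contains $\cK$.

Suppose that $\omega,\omega'\in\mathcal O$ and $\mu(\omega)=\mu(\omega')$. Then the displayed polynomials vanish for all $k$. Taking $X$ and $X'$ independent, this says that $U_i(X)S_i(X')$ and $U_i(X')S_i(X)$ have the same moments. Theorem \ref{th:poly}(i), in $2\nu$ variables, gives $U_i(f)S_i(f')=U_i(f')S_i(f)$. This proves (a) on all of $\mathcal O$.

Consequently, the projection from the Zariski closure of $(\mu,\varrho)(\mathcal O)$ to that of $\mu(\mathcal O)$ is injective on a dense open subset. It is also dominant, and both varieties are irreducible. In characteristic zero, such a map is birational. So there are polynomials $A_i$ and $B$ such that $B(\mu)\varrho_i=A_i(\mu)$ on $\mathcal O$, with $B(\mu)$ not identically zero. Let $\Delta_1$ be the numerator of the rational function $B(\mu)$.

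If $\Delta_1(\omega)\neq0$, each $A_i/B$ is Lipschitz near $\mu(\omega)$. This gives (b) when $\mu(\omega')$ is close to $\mu(\omega)$. For the other $\omega'$, it holds because $\varrho$ is bounded on $\cK$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $G$ be compact, let $\dim H<\infty$, and let $\bP$ list generators of the invariant polynomials. There is a nonzero polynomial $\Delta_2$ with the following property. If $\Delta_2(f)\ne0$, then $N_f$ is the normal space to the orbit at $f$, and
\[
d_G(x,f)\le c(f,R)\,|\bP(x)-\bP(f)|\qquad\text{for all }\|x\|\le R .
\]
\end{lem}

\begin{proof}
Let $\Delta_2$ be a minor of the Jacobian matrix of $\bP$ that is not identically zero and has the largest possible order. If $\Delta_2(f)\neq0$, then $\bP$ has constant rank near $f$. Its fiber through $f$ is the orbit of $f$. By the constant rank theorem, the tangent space to the orbit is the kernel of the Jacobian matrix, so the gradients span the normal space.

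The same theorem gives the inequality for $x$ near $f$. By invariance, it holds for $x$ near the orbit. On the rest of the ball, $|\bP(x)-\bP(f)|$ is bounded away from zero by compactness.
\end{proof}

\end{document}
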